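\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Smooth surjections without Banach--Saks\\ sequences in the dual}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bates proved that a Banach space can be mapped onto every separable Banach space by a $C^\infty$ mapping if its dual contains a normalized weakly null Banach--Saks sequence. We show that this condition is not necessary. A weaker sufficient condition is given, and is used to obtain a space with Schur dual which has a $C^\infty$ mapping, but no real analytic mapping, onto $\ell_2$. We then construct a reflexive space $X$ which can be mapped onto every separable Banach space by a quadratic polynomial, although all spreading models of normalized weakly null sequences in $X^*$ are uniformly equivalent to the basis of $\ell_1$. In particular, every linear operator from $X$ into a superreflexive space is compact.
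\end{abstract}

Call a real Banach space $X$ {\em smoothly universal} if every separable Banach space is the image of $X$ under a $C^\infty$ mapping. The problem of deciding which spaces have this property goes back to Bates \cite{B}. His result is conveniently stated in terms of averages.\medskip

\noindent{\bf Definition\ } For a sequence $(f_n)$ in $X^*$ and $N\in\N$, let
\[ \alpha_N(f_n)=\sup\Bigl\{\Bigl\|\frac1N\sum_{n\in J}f_n\Bigr\| : J\subseteq\N,\ |J|=N\Bigr\}. \]
(1) $X$ has {\em property (B)} if $\lim_N\alpha_N(f_n)=0$ for some normalized sequence $(f_n)$ in $X^*$.\\
(2) $\beta(X)$ is the infimum of $\alpha_N(f_n)$ over all $N$ and all normalized weak* null sequences $(f_n)$ in $X^*$.\medskip

A sequence as in (1) is weakly null, so property (B) implies $\beta(X)=0$. Property (B) holds exactly when $X^*$ contains a normalized weakly null Banach--Saks sequence. Equivalently, some normalized weakly null sequence in $X^*$ has a spreading model not equivalent to the basis of $\ell_1$; see \cite{BL}.

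\begin{thm}\label{bates}
{\rm (Bates \cite{B})} A Banach space with property (B) is smoothly universal.
\end{thm}

Thus $X$ is smoothly universal as soon as it has a $C^\infty$ mapping onto $\ell_2$. Some hypothesis is needed, as H\'ajek discovered.

\begin{thm}\label{hajek}
{\rm (H\'ajek \cite{H1,H2})} There is no $C^2$ mapping onto $\ell_2$ from $c_0$, from $C(K)$ with $K$ countable and compact, or from Tsirelson's original space $T^*$.
\end{thm}

The spaces in Theorem \ref{hajek} show the two simplest ways of failing property (B). The duals of the first two have the Schur property, while the dual of $T^*$ is reflexive and has only $\ell_1$ spreading models. This leads to the question whether property (B) characterizes the separable smoothly universal spaces. There is a parallel question for polynomials. A noncompact operator from $X$ into some $\ell_p$ gives polynomial surjections from $X$ onto all separable spaces \cite{H2}, and one may ask whether such an operator must exist whenever there is a noncompact polynomial from $X$ into $\ell_1$. We know of no earlier answer to either question. For background, see \cite{DH} and \cite{HJ}; nonseparable spaces are treated in \cite{HJ2}.

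We answer both questions in the negative. In \S1, the hypothesis of Theorem \ref{bates} is weakened to $\beta(X)=0$. This is applied in \S2 to a space with Schur dual. The main result is in \S3, where we construct a reflexive space $X$ with $\beta(X)\ge 1/64$ which has a quadratic surjection onto every separable space. The duals of $X$ and of $T^*$ have the same spreading models up to uniform equivalence, so no condition on the equivalence classes of these models can characterize smooth universality, even among reflexive spaces.

Undefined terms are as in \cite{LT}. Differentiability is in the sense of Fr\'echet, and $B_X$ is the closed unit ball of $X$. For nonempty finite subsets of $\N$, we write $A<B$ if $\max A<\min B$. A {\em quadratic polynomial} is a mapping $x\mapsto\Phi(x,x)$, where $\Phi$ is bounded and bilinear.

\section{A sufficient condition}

As in \cite{B}, the surjection is a series of smooth step functions of linear functionals. The difference is that we use a new sequence of functionals at each scale.

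\begin{thm}\label{suff}
If $\beta(X)=0$, then $X$ is smoothly universal.
\end{thm}

\begin{pf}
Let $t_k=10^{-k}$ and $\ep_k=t_k/(3k)$ for $k\ge1$. For each $k$, choose $N_k$ and a normalized weak* null sequence $(f_{k,n})_n$ with $\alpha_{N_k}((f_{k,n})_n)<\ep_k$. Then
\begin{equation}\label{few}
|\{n : z(f_{k,n})\ge\ep_k\}|<N_k\qquad\mbox{for all } z\in B_{X^{**}}.
\end{equation}
Choose $x_{k,n}\in B_X$ with $f_{k,n}(x_{k,n})>9/10$. We first pass to subsequences, one for each $k$, so that
\begin{equation}\label{orth}
|f_{k,m}(x_{j,n})|<\ep_k\qquad\mbox{whenever } j\le k \mbox{ and } (j,n)\ne(k,m).
\end{equation}
To do so, fix a free ultrafilter $\mathcal U$ on $\N$, and let $z_j\in B_{X^{**}}$ be the weak* limit of $(x_{j,n})_n$ along $\mathcal U$. Select pairs $(k,n)$ one at a time, using each $k$ infinitely often. When a pair with first entry $k$ is to be selected, take $n$ larger than all earlier choices and such that\\
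(i) $|z(f_{k,n})|<\ep_k$ if $z$ is one of $z_1,\dots,z_k$ or a previously selected vector;\\
(ii) $|f_{k',m}(x_{k,n})|<\ep_{k'}$ for each previously selected pair $(k',m)$ with $k'\ge k$.\\
By (\ref{few}), condition (i) excludes only finitely many $n$. Since (i) held at the earlier steps, the set of $n$ satisfying (ii) belongs to $\mathcal U$. So the selection can be made, and (\ref{orth}) holds after relabelling.

Let $Y$ be separable. Take $(y_{1,n})_n$ dense in $Y$ and, for $k\ge2$, take $(y_{k,n})_n$ dense in $B_Y$. Fix a $C^\infty$ function $\theta$ on $\mathbb R$ which is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$, and put
\[ F_k(x)=\sum_n\theta\bigl(f_{k,n}(x)/t_k\bigr)\,y_{k,n}. \]
As $(f_{k,n})_n$ is normalized and weak* null, only finitely many terms are nonzero on any ball of radius $t_k/4$. Hence $F_k$ is $C^\infty$ on $X$. If $\|x\|\le k$, then by (\ref{few}) fewer than $N_k$ indices $n$ satisfy $f_{k,n}(x)\ge t_k/3$, and the other terms vanish near $x$. Therefore
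\[ \|D^mF_k(x)\|\le N_k\,t_k^{-m}\,\|\theta^{(m)}\|_\infty\qquad(k\ge2,\ m\ge0,\ \|x\|\le k). \]
Let $\eta_1=1$. For $k\ge 2$, choose $0<\eta_k\le2^{-k}$ so that $\eta_k\|D^mF_k(x)\|\le2^{-k}$ whenever $m\le k$ and $\|x\|\le k$. Then $F=\sum\eta_kF_k$ is a $C^\infty$ mapping from $X$ to $Y$.

Given $y\in Y$, choose $n_1,n_2,\dots$ successively so that
\[ \Bigl\|y-\sum_{j\le k}\eta_jy_{j,n_j}\Bigr\|\le\eta_{k+1}\qquad\mbox{for all }k, \]
and let $x=\sum t_jx_{j,n_j}$. By (\ref{orth}), for all $k$ and $m$,
\[ |f_{k,m}(x)-t_kf_{k,m}(x_{k,n_k})|\le\ep_k\sum_{j<k}t_j+\sum_{j>k}t_j<t_k/6. \]
Thus $f_{k,m}(x)/t_k$ is greater than $9/10-1/6>2/3$ if $m=n_k$, and is less than $\ep_k+1/6<1/3$ otherwise. It follows that $F_k(x)=y_{k,n_k}$ for all $k$, and so $F(x)=y$.
\end{pf}

\section{A space with Schur dual}

For $K\in\N$, let $Z_K$ be $c_0$ with the equivalent norm
\[ \|x\|=\max_{|J|=K}\sum_{n\in J}|x_n|, \]
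and let $Z$ be the $c_0$-sum of the spaces $Z_K$. Sums of this kind are familiar from the study of quantitative forms of the Schur property; compare \cite{KS}. Recall that a space is {\em isomorphically polyhedral} if, in some equivalent norm, all its finite dimensional subspaces have polytopes as unit balls.

\begin{thm}\label{schur}
The space $Z$ is isomorphically polyhedral and $Z^*$ has the Schur property; in particular, $Z$ fails property (B). It is smoothly universal, but there is no real analytic mapping from $Z$ onto $\ell_2$.
\end{thm}

\begin{pf}
The dual $Z^*$ is an $\ell_1$-sum of spaces isomorphic to $\ell_1$, so it is separable and has the Schur property. The unit vectors form a shrinking $1$-unconditional basis of $Z$, and the norm of every element equals the norm of one of its partial sums. A space with a shrinking monotone basis having the latter property is isomorphically polyhedral, by a theorem of Leung \cite[Theorem 3]{L}.

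The coordinate functionals on $Z_K$ form a normalized weak* null sequence in $Z^*$, and the sum of any $K$ of them has norm at most $1$. Hence $\beta(Z)\le1/K$ for every $K$, and Theorem \ref{suff} applies.

Since $Z^*$ has the Schur property, $Z$ has the Dunford--Pettis property. By Ryan's theorem \cite{R}, every weakly compact polynomial on such a space takes weakly Cauchy sequences to norm convergent ones. Bounded sequences in $Z$ have weakly Cauchy subsequences, so all continuous polynomials from $Z$ to $\ell_2$ are compact. A real analytic mapping is locally a uniform limit of continuous polynomials. As $Z$ is separable, the range of such a mapping lies in a countable union of compact sets, and so is not all of $\ell_2$.
\end{pf}

\section{A counterexample}

We now show that the condition of Theorem \ref{suff} is not necessary either. The space will have a finite dimensional decomposition $(E_n)$, with a quadratic form on each $E_n$. Certain long sums of vectors from different $E_n$ are bounded, and this produces the $\ell_1$ spreading models in the dual. In such a sum, each term records the positions of the earlier terms. The quadratic forms can read this record, but linear functionals asymptotically cannot.

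We use a variant of the Schreier families of \cite{AA}. Let $\F_0$ consist of the subsets of $\N$ with at most one element. Let $\F_{j+1}$ consist of the members of $\F_j$ together with all sets
\[ A\cup F_1\cup\dots\cup F_k,\quad\mbox{where } A,F_i\in\F_j,\quad F_1<\dots<F_k,\quad k\le\min F_1. \]
Each $\F_j$ is closed under taking subsets, and contains all sets with at most $j+1$ elements. Moreover, $\F_j$ is compact in $\{0,1\}^{\N}$. This follows by induction. Indeed, any sequence of sets of the displayed form has a subsequence along which either $\min F_1\to\infty$ and the sets $A$ converge, or $k$ is constant and each of $A,F_1,\dots,F_k$ converges.

\begin{lem}\label{mazur}
Let $s_1<s_2<\cdots$ be finite sets, $l\ge0$ and $\ep>0$. There are $\lambda_q\ge0$, finitely many of them nonzero, such that $\sum\lambda_q=1$ and
\[ \sum\{\lambda_q : s_q\cap B\ne\emptyset\}\le\ep\qquad\mbox{for all } B\in\F_l. \]
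\end{lem}

\begin{pf}
The indicator functions of the sets $\{B\in\F_l : B\cap s_q\ne\emptyset\}$ are continuous on $\F_l$ and tend to $0$ pointwise. Thus they are weakly null in $C(\F_l)$, and Mazur's theorem applies.
\end{pf}

Let $E_n$ be the vector space with basis $\{v_A : A\subseteq\{1,\dots,n-1\}\}$. For $z=\sum z_Av_A$ and $z'=\sum z'_Av_A$ in $E_n$, and a finite set $B\subseteq\N$, put
\[ |z|=\sum_A|z_A|,\qquad \hat z(B)=\sum_{A\cap B=\emptyset}z_A,\qquad
Q_n(z,z')=\sum_{A\cap A'=\emptyset}z_Az'_{A'}. \]
Then $Q_n$ is a symmetric bilinear form, $Q_n(z,z')=\sum_{A'}\hat z(A')z'_{A'}$, and $|\hat z(B)|\le|z|$. By M\"obius inversion, $z$ is determined by the values $\hat z(B)$ for $B\subseteq\{1,\dots,n-1\}$. For $s\subseteq\{1,\dots,n-1\}$, let $V_s$ be the linear map on $E_n$ with $V_sv_A=v_{A\cup s}$. Then $|V_sz|\le|z|$, and
\begin{equation}\label{hat}
\widehat{V_sz}(B)=\begin{cases}\hat z(B)&\mbox{if } B\cap s=\emptyset,\\ 0&\mbox{otherwise.}\end{cases}
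\end{equation}

For $j,l\ge0$, let $G_{j,l}$ be the set of sequences $y=(y_n)$, $y_n\in E_n$, for which there is a set $J\in\F_j$, called a {\em carrier} of $y$, such that $y_n=0$ for $n\notin J$ and, for each $n\in J$,\\
(a) $y_n$ is a linear combination of vectors $v_A$ with $A\in\F_j$ and $A\supseteq J\cap[1,n)$;\\
(b) $|y_n|\le1$;\\
(c) $|\hat y_n(B)|\le8^{-l}$ for all $B\in\F_l$.\\
The set $G_{j,l}$ is preserved when the components are multiplied by scalars in $[-1,1]$. If $y$ is restricted to an interval $I$, then $J\cap I$ is a carrier of the restriction.

Put $w_{j,l}=16^{-j}2^l$. For a finitely supported sequence $h=(h_n)$ with $h_n\in E_n^*$, let $h(y)=\sum h_n(y_n)$ and
\[ |h|_{j,l}=w_{j,l}\sup\{h(y) : y\in G_{j,l}\}. \]
The interplay between the growing factor $2^l$ and condition (c) is in the spirit of the interpolation method of \cite{DFJP}. If $n\le N\le l$, then $\F_l$ contains all subsets of $\{1,\dots,n-1\}$, so (c) gives
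\begin{equation}\label{decay}
|y_n|\le C_N8^{-l}\qquad(y\in G_{j,l}),
\end{equation}
with $C_N$ depending only on $N$. Consequently $\sum_{j,l}|h|_{j,l}<\infty$.

Let $T$ be the Figiel--Johnson version of Tsirelson's space. We need the following facts \cite{CS}.\\
(T1) $T$ is reflexive, and the unit vectors form a normalized $1$-unconditional basis.\\
(T2) If $b_1,\dots,b_k$ have successive supports in $[k,\infty)$, then $\|\sum b_r\|_T\ge\frac12\sum\|b_r\|_T$.\\
(T3) Moving the coordinates of a vector to the right, without changing their order, does not decrease its norm.

Enumerate the pairs $(j,l)$ according to $j+l$, breaking ties according to $j$. The map $(j,l)\mapsto(j+1,l)$ then preserves order and moves every pair to the right. Using this enumeration, regard $\sigma(h)=(|h|_{j,l})$ as an element of $T$, and define
\[ \|h\|=\|\sigma(h)\|_T. \]
This is a norm, because the sequence whose only nonzero component is $v_A\in E_n$ belongs to $G_{j,0}$ for $j\ge|A|$. Note that
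\begin{equation}\label{between}
\sup_{j,l}|h|_{j,l}\le\|h\|\le\sum_{j,l}|h|_{j,l}.
\end{equation}
Let $W$ be the completion. The spaces $E_n^*$ form a decomposition of $W$ which is $1$-unconditional for the norm and for each seminorm $|\cdot|_{j,l}$. Block sequences will always refer to this decomposition.

\begin{pr}\label{lower}
Let $k\in\N$. Every normalized block sequence $(h^i)$ in $W$ has a subsequence, any $k$ terms of which satisfy
\[ \Bigl\|\sum_{r=1}^kc_rh^{i_r}\Bigr\|\ge\frac1{64}\sum_{r=1}^k|c_r|\qquad\mbox{for all scalars } c_1,\dots,c_k. \]
\end{pr}

\begin{pf}
We may assume that the $h^i$ are supported in successive intervals lying in $[k,\infty)$, and that $\sigma(h^i)$ converges coordinatewise to some $a=(a_{j,l})$. Write $h=\sum_rc_rh^{i_r}$, where $i_1<\dots<i_k$.\smallskip

\noindent\underline{Case 1}\hspace{1em} Every restriction of $a$ to a finite set has norm at most $1/2$ in $T$.\\
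By a gliding hump argument, pass to a subsequence for which there are intervals $I_1<I_2<\cdots$ in $[k,\infty)$ with $\|\sigma(h^i)1_{I_i}\|_T>1/4$. By unconditionality, $\sigma(h)\ge\sum_r|c_r|\,\sigma(h^{i_r})1_{I_{i_r}}$ coordinatewise. Hence $\|h\|\ge\frac18\sum|c_r|$ by (T2).\smallskip

\noindent\underline{Case 2}\hspace{1em} There is a finite set $\Lambda$ of pairs with $\|a1_\Lambda\|_T>1/2$.\\
We may assume that $a_{j,l}>0$ on $\Lambda$. Fix $(j,l)\in\Lambda$. After discarding finitely many terms, choose $y^i\in G_{j,l}$, with carrier $J_i$ contained in the interval supporting $h^i$, so that
\[ w_{j,l}\,h^i(y^i)>\tfrac34a_{j,l}. \]
For $1\le r\le k$, call a tuple $i_1<\dots<i_r$ {\em good} if
\[ w_{j,l}\,h^{i_r}(V_sy^{i_r})\ge\tfrac12a_{j,l},\qquad\mbox{where } s=J_{i_1}\cup\dots\cup J_{i_{r-1}}. \]
Here $V_s$ is applied to each nonzero component, which is possible since $s$ lies to the left of $J_{i_r}$. The sets $J_i$ are nonempty and lie in $[k,\infty)$, so
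\begin{equation}\label{union}
A\cup s\in\F_{j+1}\qquad\mbox{for all } A\in\F_j.
\end{equation}

\noindent\underline{Claim}\hspace{1em} For $1\le r\le k$, every infinite set of indices contains a good $r$-tuple.\\
This is clear for $r=1$. Suppose that $r\ge2$ and that an infinite set $M$ contains no good $r$-tuple. Split $M$ into successive $(r-1)$-tuples, and let $s_1<s_2<\cdots$ be the corresponding unions of carriers. Choose $l'$ so large that $2w_{j,l}/w_{j+1,l'}<a_{j,l}/4$. Take $(\lambda_q)$ from Lemma \ref{mazur}, applied to $\F_{l'}$ with $\ep=8^{-l'}$. Let $i\in M$ lie beyond all the tuples for which $\lambda_q\ne0$, and set
\[ u=\sum_q\lambda_q\,(y^i-V_{s_q}y^i). \]
None of the $r$-tuples involved is good, so $w_{j,l}\,h^i(u)>a_{j,l}/4$.

On the other hand, $u/2\in G_{j+1,l'}$, with carrier $J_i$. Condition (a) follows from (\ref{union}), and (b) is clear. For (c), if $n\in J_i$ and $B\in\F_{l'}$, then (\ref{hat}) gives
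\[ |\hat u_n(B)|=|\widehat{y^i_n}(B)|\sum\{\lambda_q : s_q\cap B\ne\emptyset\}\le8^{-l'}. \]
Thus $w_{j+1,l'}\,h^i(u)\le2|h^i|_{j+1,l'}\le2$ by (\ref{between}). By the choice of $l'$, we get $w_{j,l}\,h^i(u)<a_{j,l}/4$. This contradiction proves the claim.

By the claim and Ramsey's theorem, we may pass to a subsequence in which all tuples of length at most $k$ are good. Given $i_1<\dots<i_k$ in this subsequence, let $s(r)=J_{i_1}\cup\dots\cup J_{i_{r-1}}$ and
\[ y=\sum_{r=1}^k(\mathrm{sgn}\,c_r)\,V_{s(r)}y^{i_r}. \]
Then $y\in G_{j+1,l}$, with carrier $J=J_{i_1}\cup\dots\cup J_{i_k}\in\F_{j+1}$. Indeed, let $n\in J_{i_r}$. The component $y_n$ involves only sets $A\cup s(r)$ with $A\in\F_j$ and $A\supseteq J_{i_r}\cap[1,n)$. These sets contain $J\cap[1,n)$, and belong to $\F_{j+1}$ by (\ref{union}). Conditions (b) and (c) are preserved by $V_{s(r)}$. Therefore
\[ |h|_{j+1,l}\ge\frac{w_{j,l}}{16}\,h(y)\ge\frac{a_{j,l}}{32}\sum_{r=1}^k|c_r|. \]
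Repeating the argument, we obtain one subsequence on which this holds for all $(j,l)\in\Lambda$. By (T1) and (T3),
\[ \|h\|\ge\frac1{32}\|a1_\Lambda\|_T\sum_{r=1}^k|c_r|\ge\frac1{64}\sum_{r=1}^k|c_r|. \]
\end{pf}

\begin{pr}\label{refl}
The space $W$ is reflexive.
\end{pr}

\begin{pf}
By James' theorem, it is enough to show that the decomposition is boundedly complete and shrinking. If it were not boundedly complete, there would be a seminormalized block sequence with bounded partial sums. By unconditionality, all finite sums of distinct terms would be uniformly bounded, contrary to Proposition \ref{lower}.

If it were not shrinking, there would be a normalized block sequence $(h^i)$ all of whose convex combinations have norm at least some $\delta>0$. For each $m$, apply Lemma \ref{mazur} to the supports of the $h^i$, with the family $\F_m$ and $\ep=1/m$. Let $g^m=\sum\lambda_ih^i$ be the resulting convex combination. If $j\le m$ and $y\in G_{j,l}$ has carrier $J$, then $J\in\F_m$, so
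\[ w_{j,l}\,g^m(y)\le\sum\{\lambda_i : J\cap\mathrm{supp}\,h^i\ne\emptyset\}\le1/m. \]
Thus $(\sigma(g^m))$ is bounded in $T$ and tends to $0$ coordinatewise. By (T1), it is weakly null, so $\|\sum\mu_m\sigma(g^m)\|_T<\delta$ for some convex combination. But $\sigma(\sum\mu_mg^m)\le\sum\mu_m\sigma(g^m)$ coordinatewise. Hence $\|\sum\mu_mg^m\|<\delta$, which is impossible.
\end{pf}

Let $X=W^*$. Then $X^*=W$, and $(E_n)$ is a $1$-unconditional decomposition of $X$. We write elements of $X$ as $x=(x_n)$ with $x_n\in E_n$.

\begin{pr}\label{quad}
For all $x,x'\in X$,
\[ \sum_n|Q_n(x_n,x'_n)|\le24\,\|x\|\,\|x'\|. \]
\end{pr}

\begin{pf}
Denote the left side by $q(x,x')$. First let $y\in G_{j,l}$ and $y'\in G_{j',l'}$ have carriers $J$ and $J'$. If these are disjoint, then $q(y,y')=0$. Otherwise let $m=\min(J\cap J')$. If $n\in J\cap J'$ and $n>m$, then by (a) every set occurring in $y_n$ or $y'_n$ contains $m$, so $Q_n(y_n,y'_n)=0$. Hence
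\[ q(y,y')=|Q_m(y_m,y'_m)|\le1. \]
If also $j'\le l$, then the sets occurring in $y'_m$ belong to $\F_l$, so (b) and (c) give $q(y,y')\le8^{-l}$. We deduce that
\begin{equation}\label{pair}
w_{j,l}\,w_{j',l'}\,q(y,y')\le2^{-j-j'-\max(l,l')}.
\end{equation}
By symmetry, it suffices to check this when $l\ge l'$. The left side is then at most $16^{-j-j'}4^l\,q(y,y')$. If $j'\le l$, use $q(y,y')\le8^{-l}$. If $j'>l$, use $q(y,y')\le1$ and $16^{-j'}4^l\le2^{-j'-l}$.

Now fix $N$, and let $K_{j,l}$ be the closed convex hull of the elements of $G_{j,l}$ supported in $[1,N]$. By (b) and (\ref{decay}), the series $K=\sum_{j,l}w_{j,l}K_{j,l}$ converges absolutely and defines a compact convex subset of $E_1\oplus\dots\oplus E_N$. Its support function is $h\mapsto\sum_{j,l}|h|_{j,l}$, which dominates $\|h\|$ by (\ref{between}). So $K$ contains every $x\in B_X$ supported in $[1,N]$. On this finite dimensional space, $q$ is a seminorm in each variable. Therefore (\ref{pair}) yields, for $x,x'\in K$,
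\[ q(x,x')\le\sum_{j,j',l,l'\ge0}2^{-j-j'-\max(l,l')}=4\sum_{m\ge0}(2m+1)2^{-m}=24. \]
The general case follows by truncating $x$ and $x'$ and letting $N\to\infty$.
\end{pf}

\begin{thm}\label{main}
There is a separable reflexive Banach space $X$, with an unconditional finite dimensional decomposition, which has the following properties.\\
(a) Every separable Banach space is the image of $X$ under a quadratic polynomial.\\
(b) Every spreading model of a normalized weakly null sequence in $X^*$ is $64$-equivalent to the unit vector basis of $\ell_1$, and $\beta(X)\ge1/64$. In particular, $X$ fails property (B).\\
(c) Every bounded linear operator from $X$ into a superreflexive space, or into $\ell_1$, is compact.
\end{thm}

\begin{pf}
Let $X$ be the space constructed above; it is reflexive by Proposition \ref{refl}.

(a) Let $p_n\in X$ have $v_\emptyset\in E_n$ as its only nonzero component. Then $p_n\in G_{0,0}$, so $\|p_n\|\le1$ by (\ref{between}). Also $Q_n(v_\emptyset,v_\emptyset)=1$. Given a separable space $Y$, choose a sequence $(u_n)$ in $B_Y$ every tail of which is dense in $B_Y$, and put
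\[ P(x)=\sum_nQ_n(x_n,x_n)\,u_n. \]
By Proposition \ref{quad}, $P$ is a quadratic polynomial from $X$ to $Y$. For $u\in B_Y$, choose $n_0<n_1<\cdots$ successively so that
\[ \Bigl\|u-\sum_{k\le m}4^{-k}u_{n_k}\Bigr\|\le4^{-m-1}\qquad\mbox{for all } m\ge0. \]
Then $P(\sum_k2^{-k}p_{n_k})=u$. By homogeneity, $P$ is onto.

(b) A normalized weakly null sequence $(f_n)$ in $X^*=W$ has a subsequence whose distance from a normalized block sequence tends to $0$ termwise. By Proposition \ref{lower}, for all $k\in\N$ and $c<1/64$ there are $k$ terms, as far out as we wish, such that
\begin{equation}\label{ellone}
\Bigl\|\sum_{r=1}^kc_rf_{n_r}\Bigr\|\ge c\sum_{r=1}^k|c_r|\qquad\mbox{for all scalars } c_1,\dots,c_k.
\end{equation}
This gives the assertion on spreading models, and shows that $\alpha_k(f_n)\ge1/64$ for every $k$. Since $X$ is reflexive, weak* null sequences in $X^*$ are weakly null. Hence $\beta(X)\ge1/64$.

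(c) Suppose that $S:X\to Y$ is not compact, where $Y$ is superreflexive. Then $S^*$ is not compact, so there is a weakly null sequence $(g_n)$ in $Y^*$ with $\inf\|S^*g_n\|>0$. Applying (\ref{ellone}) to $f_n=S^*g_n/\|S^*g_n\|$, we see that $Y^*$ contains the spaces $\ell_1^k$ uniformly. This cannot happen in a superreflexive space. Operators into $\ell_1$ are compact because $X$ is reflexive and $\ell_1$ has the Schur property.
\end{pf}

We have not found a condition which is both necessary and sufficient for smooth universality. By Theorems \ref{hajek} and \ref{main}, such a condition has to distinguish $X$ from $T^*$, although their duals have only $\ell_1$ spreading models. Theorem \ref{schur} shows that the answer is different for $C^\infty$ mappings and for analytic ones. We do not know whether it also depends on the order of differentiability, that is, whether a separable space with a $C^2$ mapping onto $\ell_2$ must be smoothly universal.

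\end{document}
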